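\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,esint}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Mf}{\mathbf{M}_1}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Muckenhoupt-Wheeden type bounds by truncation]
{A truncation proof of the nonlinear Muckenhoupt-Wheeden type bound on Reifenberg flat domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Phuc's weighted Lorentz bound for gradients of solutions to quasilinear equations with measure data on Reifenberg flat domains. The solution is compared with one of its own truncations, instead of with solutions of auxiliary Dirichlet problems. The argument is the same for all $1<p\le n$, and the only regularity theorem it quotes is the interior gradient bound for equations with constant coefficients.
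\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a finite signed measure on a bounded domain $\Om\subset\RR^n$, $n\ge2$, and consider the problem
\begin{equation}\label{pde}
\left\{\begin{array}{rcll}
-\dv\A(x,\nabla u)&=&\mu&\text{in }\Om,\\
u&=&0&\text{on }\partial\Om,
\end{array}\right.
\end{equation}
for an operator of $p$-Laplace type. Phuc \cite{Ph} proved that, in every Lorentz space with an $A_\infty$ weight, $|\nabla u|^{p-1}$ is controlled by the fractional maximal function
\[
\Mf(\mu)(x)=\sup_{r>0}\frac{r\,|\mu|(B_r(x))}{|B_r(x)|},
\]
provided the coefficients and the boundary oscillate little. This is a nonlinear counterpart of the inequality of Muckenhoupt and Wheeden \cite{MW} for Riesz potentials. The purpose of this paper is to give a simpler proof.

We take $1<p\le n$. The Carath\'eodory map $\A:\RR^n\times\RR^n\to\RR^n$ is assumed to be differentiable in $\xi\neq0$ and to satisfy, for a.e.\ $x$ and with constants $\alpha,\beta>0$,
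\begin{gather}
|\A(x,\xi)|\le\beta|\xi|^{p-1},\label{growth}\\
\langle\A_\xi(x,\xi)\zeta,\zeta\rangle\ge\alpha|\xi|^{p-2}|\zeta|^2,\qquad
|\A_\xi(x,\xi)|\le\beta|\xi|^{p-2}.\label{ell}
\end{gather}
Integration along segments gives
\begin{equation}\label{mono}
\langle\A(x,\xi)-\A(x,\zeta),\xi-\zeta\rangle\ge c(p,\alpha)\,(|\xi|+|\zeta|)^{p-2}|\xi-\zeta|^2,
\end{equation}
and in particular $\A(x,\xi)\cdot\xi\ge c|\xi|^p$. The hypotheses on the coefficients, the domain and the weight are those of \cite{Ph}.

\begin{definition}
For a ball $B$ put $\overline{\A}_B(\xi)=\fint_B\A(x,\xi)\,dx$ and
\[
\Upsilon(\A,B)(x)=\sup_{\xi\ne0}\frac{|\A(x,\xi)-\overline{\A}_B(\xi)|}{|\xi|^{p-1}}.
\]
For $s\ge1$, $[\A]_s^{R_0}$ is the supremum of $\big(\fint_B\Upsilon(\A,B)^s\,dx\big)^{1/s}$ over all balls of radius at most $R_0$.
\end{definition}

\begin{definition}
The domain $\Om$ is \emph{$(\delta,R_0)$-Reifenberg flat} if each $y\in\partial\Om$ and $0<r\le R_0$ admit orthonormal coordinates with origin at $y$ in which
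\[
B_r(0)\cap\{x_n>\delta r\}\subset B_r(0)\cap\Om\subset\{x_n>-\delta r\}.
\]
\end{definition}

\begin{definition}
Let $w\ge0$ be locally integrable, and write $w(E)=\int_Ew\,dx$. Then $w\in A_\infty$, with constants $[w]_{A_\infty}=(A,\nu)$, if $A,\nu>0$ and
\[
w(E)\le A\,(|E|/|B|)^\nu\,w(B)
\]
for all balls $B$ and measurable sets $E\subset B$.
\end{definition}

For $0<q<\infty$ and $0<t\le\infty$ the weighted Lorentz quasinorm is
\begin{equation}\label{lorentz}
\begin{gathered}
\|g\|_{L^{q,t}_w(\Om)}=q^{1/t}\,\|\Phi_g\|_{L^t((0,\infty),\,d\tau/\tau)},\\
\Phi_g(\tau)=\tau\,w(\{x\in\Om:|g(x)|>\tau\})^{1/q}.
\end{gathered}
\end{equation}

\begin{theorem}\label{main}
Let $1<p\le n$, $0<q<\infty$, $0<t\le\infty$ and $w\in A_\infty$, and assume \eqref{growth}--\eqref{ell}. There is $\delta=\delta(n,p,\alpha,\beta,q,t,[w]_{A_\infty})\in(0,1)$ such that, if $[\A]_1^{R_0}\le\delta$ and $\Om$ is $(\delta,R_0)$-Reifenberg flat for some $R_0>0$, then every renormalized solution $u$ of \eqref{pde} satisfies
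\[
\|\nabla u\|_{L^{q,t}_w(\Om)}\le C\,\big\|\Mf(\mu)^{\frac1{p-1}}\big\|_{L^{q,t}_w(\Om)}.
\]
The constant $C$ depends only on $n,p,\alpha,\beta,q,t,[w]_{A_\infty}$ and $\diam(\Om)/R_0$.
\end{theorem}

Since $[\A]_1^{R_0}\le[\A]_s^{R_0}$, this contains \cite[Theorem 1.4]{Ph}, where $p>2-1/n$ and $s>1$. The applications to Riccati type equations in \cite{Ph} use that theorem only through its statement, and we do not revisit them.

\begin{remark}\label{solutions}
We recall the notion of solution from \cite{DMOP}. Let $T_k(s)=\max\{-k,\min\{k,s\}\}$. Write $\mu=\mu_0+\mu_s^+-\mu_s^-$, where $\mu_0$ vanishes on sets of zero $p$-capacity and $\mu_s^\pm\geq 0$ are the positive and negative parts of a measure carried by such a set. A renormalized solution is an a.e.\ finite function $u$ with $T_k(u)\in W^{1,p}_0(\Om)$ for all $k>0$. Its gradient is defined by $\nabla T_k(u)=\chi_{\{|u|<k\}}\nabla u$. One requires that $|\nabla u|^{p-1}\in L^r(\Om)$ for $r<n/(n-1)$, and that
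\[
\int_\Om\A(x,\nabla u)\cdot\nabla\varphi\,dx=\int_\Om\varphi\,d\mu_0+\int_\Om\varphi^{+\infty}\,d\mu_s^+-\int_\Om\varphi^{-\infty}\,d\mu_s^-
\]
for every (quasicontinuous) $\varphi\in W^{1,p}_0(\Om)\cap L^\infty(\Om)$ that agrees a.e.\ on $\{\pm u>k\}$, for some $k$, with bounded functions $\varphi^{\pm\infty}\in W^{1,r}(\Om)$, $r>n$. We use this identity only in the following form. If $\varphi$ and $\varphi^{\pm\infty}$ are bounded in absolute value by $M$ and vanish off a compact subset of an open ball $B$, then
\begin{equation}\label{test}
\Big|\int_\Om\A(x,\nabla u)\cdot\nabla\varphi\,dx\Big|\le M\,|\mu|(B\cap\Om).
\end{equation}
\end{remark}

The use of $\Mf$ in quasilinear problems goes back to Mingione \cite{Mi2}. The proof in \cite{Ph} approximates $u$ successively by solutions of three homogeneous problems. It rests on the comparison estimates below the natural exponent of \cite{Mi1,DM}, on Gehring's lemma in the interior and at the boundary, on gradient regularity up to a flat boundary, and on a covering lemma for level sets of the Hardy-Littlewood maximal function. Nguyen and Phuc \cite{NP1,NP2,NP3} reached the range $1<p\le2-1/n$ by inserting new comparison estimates into the same scheme. Thus the statement of Theorem \ref{main} is known, and our contribution is the proof.

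We need none of the four tools just listed, and we do not distinguish $p<2$ from $p\ge2$. The main step is Proposition \ref{trunc}, which to our knowledge is new. Suppose that $|\nabla u|^{p-1}$ has integral at most one on a ball. Then, on a smaller ball, the part of this integral carried by the set where $u$ exceeds a universal height is at most the mass of $\mu$. The truncation of $u$ at that height is therefore a bounded approximate solution with bounded energy. One weak limit now removes the measure, the oscillation of the coefficients and the roughness of the boundary at the same time.

The remaining ideas are borrowed. Lemma \ref{BG} is the level set estimate of \cite{BG,BBGGPV}. Proposition \ref{trunc} is proved by De Giorgi's iteration, whose use for measure data is familiar from \cite{KM}, together with the cut-off in the variable $u$ from \cite{DMOP}. The perturbation method is that of \cite{CP,BW}, and the convergence of gradients is obtained as in \cite{BM}. Truncation and compactness are also combined in the harmonic approximation lemma for measure data of \cite{KuM}. The barrier in Lemma \ref{lip} is the classical exterior sphere barrier. The covering by exit time balls comes from \cite{AM}, and the final step is the good-$\lambda$ method, as in \cite{MW,NP1}.

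\section{Unweighted local estimates in the interior and at the boundary}\label{local}

From now on $u$ is a renormalized solution of \eqref{pde}. We extend $u$, $\nabla u$ and $\mu$ by zero outside $\Om$, and put
\[
f=|\nabla u|^{p-1}.
\]
We write $B_r=B_r(0)$ and $B_r^+=B_r\cap\{x_n>0\}$. Constants depend only on $n,p,\alpha,\beta$ unless more is indicated. The class of problems \eqref{pde}--\eqref{ell} is invariant under orthogonal changes of coordinates and under the scaling
\begin{equation}\label{scale}
\begin{gathered}
\tilde u(z)=\frac{u(y+\rho z)}{\rho\kappa},\qquad
\tilde\A(z,\xi)=\frac{\A(y+\rho z,\kappa\xi)}{\kappa^{p-1}},\\
\tilde\mu(E)=\frac{\mu(y+\rho E)}{\kappa^{p-1}\rho^{n-1}}.
\end{gathered}
\end{equation}

\begin{lemma}\label{BG}
Let $2\le r\le6$ and $\theta=\frac1{p(n-1)}$. Let $g:B_r\to[0,\infty)$ vanish on a set of measure at least $|B_1|$. Suppose that $T_h(g)\in W^{1,p}(B_r)$ and $\int_{B_r}|\nabla T_h(g)|^p\,dx\le hm$ for all $h>0$. Then, for all $h>0$,
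\[
\int_{\{g>h\}}|\nabla g|^{p-1}\,dx\le C\,m^{1+\theta}h^{-\theta(p-1)}.
\]
\end{lemma}

\begin{proof}
The Sobolev-Poincar\'e inequality with exponent $\frac{pn}{n-1}$, applied to $T_h(g)$, gives $h^p|\{g>h\}|^{\frac{n-1}n}\le Chm$. By H\"older's inequality,
\[
\int_{\{h<g\le2h\}}|\nabla g|^{p-1}\,dx\le(2hm)^{\frac{p-1}p}\,|\{g>h\}|^{\frac1p}\le C\,m^{1+\theta}h^{-\theta(p-1)}.
\]
Replace $h$ by $2^ih$ and sum over $i\ge0$.
\end{proof}

\begin{corollary}\label{global}
We have $\int_\Om f\,dx\le C\diam(\Om)\,|\mu|(\Om)$.
\end{corollary}

\begin{proof}
By \eqref{scale} we may assume that $\diam(\Om)=1$ and $\Om\subset B_1$. Taking $\varphi=T_h(u)$ in \eqref{test} shows that $g=|u|$ satisfies the hypotheses of Lemma \ref{BG} in $B_2$, with $m=C|\mu|(\Om)$. The case $m=0$ is trivial. Otherwise let $h^{p-1}=m$. The lemma bounds the integral of $f$ over $\{g>h\}$ by $Cm$. H\"older's inequality bounds the rest by $C(hm)^{\frac{p-1}p}=Cm$.
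\end{proof}

For $0<\delta\le1/6$, we call the problem \emph{$\delta$-normalized} if
\[
\int_{B_6}f\,dx\le1,\qquad|\mu|(B_6)\le\delta,\qquad\fint_{B_6}\Upsilon(\A,B_6)\,dx\le\delta,
\]
and one of the following holds:
\begin{itemize}
\item[(I)] $B_6\subset\Om$;
\item[(B)] $B_6\cap\{x_n>6\delta\}\subset B_6\cap\Om\subset\{x_n>-6\delta\}$.
\end{itemize}
We let $\ell$ be a median of $u$ over $B_4$ in case (I), and $\ell=0$ in case (B). In both cases each of the sets $B_4\cap\{u\le\ell\}$ and $B_4\cap\{u\ge\ell\}$ has measure at least $|B_1|$.

\begin{proposition}\label{trunc}
There is $K=K(n,p,\alpha,\beta)>0$ such that, for every $\delta$-normalized problem, the function $v=T_K(u-\ell)$ satisfies
\begin{equation}\label{close}
\int_{B_4}|\nabla v|^p\,dx\le C,\qquad\int_{B_4}|\nabla u-\nabla v|^{p-1}\,dx\le2\delta,
\end{equation}
and, for every bounded $\psi\in W^{1,p}(\RR^n)$ with compact support in $B_4\cap\Om$,
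\begin{equation}\label{almost}
\Big|\int_{B_4}\A(x,\nabla v)\cdot\nabla\psi\,dx\Big|\le C\delta\,\|\psi\|_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
Let $U$ be either $u-\ell$ or $\ell-u$, and set
\[
I(k,r)=\int_{B_r\cap\{U>k\}}f\,dx.
\]
Let $k\ge0$, $h>0$ and $4\le r<R\le6$. Take $\eta\in C_0^\infty(B_R)$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/(R-r)$. The function $\varphi=\eta\,T_h((U-k)_+)$ belongs to $W^{1,p}_0(\Om)$. In case (I) this is because $B_R\subset\Om$, and in case (B) because $\ell=0$. It is admissible in \eqref{test}, with $\{\varphi^{+\infty},\varphi^{-\infty}\}=\{h\eta,0\}$. Hence
\begin{equation}\label{energy}
\int_{B_r\cap\{k<U<k+h\}}|\nabla u|^p\,dx\le Chm,\qquad m=\delta+\frac{I(k,R)}{R-r}.
\end{equation}
As $m$ does not depend on $h$, Lemma \ref{BG} applies to $g=(U-k)_+$ and gives
\begin{equation}\label{recursion}
I(k+h,r)\le C\Big(\delta+\frac{I(k,R)}{R-r}\Big)^{1+\theta}h^{-\theta(p-1)}.
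\end{equation}

We claim that, for a suitable $K$,
\begin{equation}\label{tail}
I(K,5)\le\delta.
\end{equation}
Suppose not, and let $I_i=I(K-2^{-i}K,\,5+2^{-i})$ for $i\ge0$. Then $I_i\ge I(K,5)>\delta$ for all $i$, so the term $\delta$ in \eqref{recursion} can be absorbed:
\[
I_{i+1}\le C_1K^{-\theta(p-1)}\,b^i\,I_i^{1+\theta},\qquad b=2^{1+\theta p}.
\]
Fix $K$ by $C_1K^{-\theta(p-1)}=b^{-1/\theta}$. Since $I_0\le1$, induction gives $I_i\le b^{-i/\theta}$. This contradicts $I_i>\delta$ and proves \eqref{tail}.

We now use both choices of $U$. The first bound in \eqref{close} is \eqref{energy} with $(k,h,r,R)=(0,K,4,6)$. The second is \eqref{tail}, because $\nabla u-\nabla v=\chi_{\{|u-\ell|>K\}}\nabla u$ a.e.

To prove \eqref{almost}, let $H_h=1-h^{-1}T_h((|u-\ell|-K)_+)$ for $0<h<1$. Take $\varphi=H_h\psi$ in \eqref{test}, with $\varphi^{\pm\infty}=0$. This gives
\[
\Big|\int_{B_4}H_h\,\A(x,\nabla u)\cdot\nabla\psi\,dx\Big|
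\le\|\psi\|_{L^\infty}\Big(\delta+\frac\beta h\int_{B_4\cap\{K<|u-\ell|<K+h\}}|\nabla u|^p\,dx\Big).
\]
By \eqref{energy} with $(k,r,R)=(K,4,5)$ and \eqref{tail}, the right side is at most $C\delta\|\psi\|_{L^\infty}$. As $h\to0$ we have $H_h\A(x,\nabla u)\to\A(x,\nabla v)$ a.e. These fields are dominated by $\beta|\nabla T_{K+1}(u-\ell)|^{p-1}\in L^{p'}(B_4)$, where $p'=p/(p-1)$, and \eqref{almost} follows.
\end{proof}

We turn to the limiting equation. Let $\mathcal S$ be the class of maps $a:\RR^n\to\RR^n$ that are locally Lipschitz away from the origin and satisfy \eqref{growth} for all $\xi$ and \eqref{ell} for a.e.\ $\xi$. These maps obey \eqref{mono}, and the averages $\overline\A_B$ are among them. The class $\mathcal S$ is compact under locally uniform convergence. This follows from the Arzel\`a-Ascoli theorem, since the bounds \eqref{ell} pass to weak$^*$ limits of the derivatives.

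We quote the classical interior gradient bound (\cite[Theorem 1]{Tol}; see also \cite{DiB}), in the form given by the scaling \eqref{scale}. \emph{If $a\in\mathcal S$ is $C^1$ away from the origin and $V\in W^{1,p}(B_r(x))$ is a bounded weak solution of $\dv a(\nabla V)=0$, then $V\in C^1(B_r(x))$ and}
\begin{equation}\label{interior}
|\nabla V(x)|\le\frac Cr\,\sup_{B_r(x)}|V|.
\end{equation}

We shall also use twice the following elementary fact. If $F_j,F$ are vector fields and $\int(|F_j|+|F|)^{p-2}|F_j-F|^2\,dx\to0$, then $F_j\to F$ a.e.\ along a subsequence.

\begin{lemma}\label{lip}
Let $a\in\mathcal S$, and let $D=B_4$ or $D=B_4^+$. Suppose that $V\in W^{1,p}(B_4)$ satisfies $|V|\le K$, vanishes on $B_4\setminus D$, and solves $\dv a(\nabla V)=0$ weakly in $D$. Then $|\nabla V|\le C_0K$ a.e.\ in $B_1$, with $C_0=C_0(n,p,\alpha,\beta)$.
\end{lemma}

\begin{proof}
Assume first that $a$ is $C^1$ away from the origin. If $D=B_4$, apply \eqref{interior}. If $D=B_4^+$, fix $x'\in\RR^{n-1}$ with $|x'|<2$, and put $z=(x',-1)$ and $N=n\beta/\alpha\ge1$. On $G=B_2(z)\cap\{y_n>0\}\subset B_4^+$ consider
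\[
\Psi(y)=2K\,(1-|y-z|^{-N}).
\]
Its Hessian is a positive multiple of $\mathrm{Id}-(N+2)\,e\otimes e$, where $e=(y-z)/|y-z|$. By \eqref{ell},
\[
\operatorname{tr}\big[a_\xi(\nabla\Psi)\,(\mathrm{Id}-(N+2)\,e\otimes e)\big]\le\big(n\beta-(N+2)\alpha\big)|\nabla\Psi|^{p-2}<0,
\]
so $\dv a(\nabla\Psi)\le0$. Moreover $\Psi\ge0$ on the flat part of $\partial G$ and $\Psi\ge K$ on the spherical part. Testing with $(V-\Psi)_+\in W^{1,p}_0(G)$ and using \eqref{mono}, we get $V\le\Psi$ in $G$. In particular $V(x',x_n)\le2NKx_n$ for $0<x_n<1$, and this bound is trivial for $x_n\ge1$. The same argument applies to $-V$, with $-a(-\xi)$ in place of $a(\xi)$. Thus $|V(x)|\le2NKx_n$ in $B_2^+$. For $x\in B_1^+$ the conclusion now follows from \eqref{interior} with $r=x_n$.

For general $a$, take a mollifier $\phi\in C_0^\infty(B_1)$ and set
\[
a^\tau(\xi)=\int a(\xi+\tau|\xi|z)\,\phi(z)\,dz.
\]
For small $\tau>0$ this map is smooth away from the origin and satisfies \eqref{growth}--\eqref{ell} with constants $\alpha/2$ and $2\beta$. Also $a^\tau\to a$ pointwise as $\tau\to0$. Let $V^\tau\in V+W^{1,p}_0(D)$ solve $\dv a^\tau(\nabla V^\tau)=0$ in $D$. Then $|V^\tau|\le K$, the fields $\nabla V^\tau$ are bounded in $L^p(D)$, and
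\begin{multline*}
\int_D\langle a^\tau(\nabla V^\tau)-a^\tau(\nabla V),\nabla V^\tau-\nabla V\rangle\,dx\\
=\int_D\langle a(\nabla V)-a^\tau(\nabla V),\nabla V^\tau-\nabla V\rangle\,dx\longrightarrow0.
\end{multline*}
By \eqref{mono}, $\nabla V^\tau\to\nabla V$ a.e.\ along a sequence, so the bound for $V^\tau$ passes to $V$.
\end{proof}

\begin{proposition}\label{density}
There is $L=L(n,p,\alpha,\beta)$ with the following property. For every $\epsilon>0$ there is $\delta=\delta(n,p,\alpha,\beta,\epsilon)\in(0,1/6]$ such that every $\delta$-normalized problem satisfies
\[
|\{f>L\}\cap B_1|\le\epsilon|B_1|.
\]
\end{proposition}

\begin{proof}
Let $L=1+(C_0K)^{p-1}$. Suppose that the claim fails for some $\epsilon$ and a sequence of $\delta_j$-normalized problems $(\Om_j,\A_j,\mu_j,u_j)$ with $\delta_j\to0$. Let $v_j$ be the truncations from Proposition \ref{trunc}. We pass to subsequences without relabeling.

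We may assume that all the problems are of type (I), and put $D=B_4$, or that all are of type (B), and put $D=B_4^+$. We may also assume that $\overline{(\A_j)}_{B_6}\to a\in\mathcal S$ locally uniformly and that $\Upsilon(\A_j,B_6)\to0$ a.e.\ in $B_6$. Then
\begin{equation}\label{coeff}
\A_j(x,\cdot)\to a\quad\text{locally uniformly, for a.e.\ }x\in B_6.
\end{equation}
By \eqref{close} we may further assume that $v_j\to V$ weakly in $W^{1,p}(B_4)$ and strongly in $L^p(B_4)$, with $|V|\le K$. In case (B), $v_j=0$ on $B_4\cap\{x_n\le-6\delta_j\}$. Hence $V=0$ and $\nabla v_j\to0$ a.e.\ in $B_4\setminus D$.

Let $0\le\eta\in C_0^\infty(D)$. For large $j$ its support lies in $\Om_j$, so we may take $\psi=\eta(v_j-V)$ in \eqref{almost}. The fields $\A_j(x,\nabla v_j)$ are bounded in $L^{p'}$ and $v_j\to V$ in $L^p$, so the term containing $\nabla\eta$ tends to zero. Therefore
\[
\int_D\eta\,\A_j(x,\nabla v_j)\cdot\nabla(v_j-V)\,dx\to0.
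\]
The same holds with $\A_j(x,\nabla V)$ in place of $\A_j(x,\nabla v_j)$. Indeed, $\A_j(x,\nabla V)\to a(\nabla V)$ strongly in $L^{p'}$ by \eqref{coeff} and dominated convergence. Subtracting, and using \eqref{mono} and a diagonal argument, we obtain $\nabla v_j\to\nabla V$ a.e.\ in $D$, hence a.e.\ in $B_4$.

By \eqref{coeff}, $\A_j(x,\nabla v_j)\to a(\nabla V)$ a.e., and so weakly in $L^{p'}(B_4)$. Thus \eqref{almost} yields $\dv a(\nabla V)=0$ in $D$, and Lemma \ref{lip} gives $|\nabla V|^{p-1}\le L-1$ a.e.\ in $B_1$. Finally, the second bound in \eqref{close} shows that $\nabla u_j\to\nabla V$ in measure in $B_4$. Hence $|\{|\nabla u_j|^{p-1}>L\}\cap B_1|\to0$, a contradiction.
\end{proof}

\section{A weighted estimate for level sets}

We first transfer the results of Section \ref{local} to a ball on which $f$ has average $\lambda$.

\begin{proposition}\label{ball}
There are constants $\Lambda>1$ and $c_0>0$, depending only on $n,p,\alpha,\beta$, with the following property. For every $\epsilon>0$ there is $\delta=\delta(n,p,\alpha,\beta,\epsilon)\in(0,1)$ such that, if $[\A]_1^{R_0}\le\delta$, if $\Om$ is $(\delta,R_0)$-Reifenberg flat, and if $x\in\Om$, $\lambda>0$ and $0<r\le R_0/210$ satisfy
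\begin{equation}\label{exit}
\fint_{B_{240r}(x)}f\,dy\le\lambda=\fint_{B_r(x)}f\,dy,\qquad\Mf(\mu)(x)\le\delta\lambda,
\end{equation}
then
\[
|\{f>\Lambda\lambda\}\cap B_{5r}(x)|\le\epsilon|B_{5r}|,\qquad
|\{f>\lambda/2\}\cap B_r(x)|\ge c_0|B_r|.
\]
\end{proposition}

\begin{proof}
If $B_{30r}(x)\subset\Om$, let $y=x$ and $\rho=5r$. Otherwise choose $y\in\partial\Om\cap B_{30r}(x)$, let $\rho=35r$, and use the Reifenberg coordinates at $y$ for the radius $6\rho$. In both cases
\[
B_{5r}(x)\subset B_\rho(y),\qquad B_{6\rho}(y)\subset B_{240r}(x),\qquad6\rho\le R_0.
\]
Apply \eqref{scale} with $\kappa^{p-1}=|B_{240}|\lambda$. By \eqref{exit}, and since $\rho\ge r$, the rescaled problem is $\delta$-normalized for $\delta\le1/6$. Proposition \ref{density}, with $7^{-n}\epsilon$ in place of $\epsilon$, gives the first bound with $\Lambda=1+|B_{240}|L$.

For the second bound, note that $f=|\nabla u-\nabla v|^{p-1}+|\nabla v|^{p-1}$ a.e.\ in Proposition \ref{trunc}. By \eqref{close} and H\"older's inequality, a $\delta$-normalized problem therefore satisfies $\int_Ef\,dz\le2\delta+C|E|^{1/p}$ for all measurable $E\subset B_1$. Scaling back and taking $E=\{f>\lambda/2\}\cap B_r(x)$, we find
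\[
\frac\lambda2\,|B_r|\le\int_Ef\,dz\le C\lambda|B_r|\Big(\delta+\big(|E|/|B_r|\big)^{1/p}\Big).
\]
It remains to require that $C\delta\le1/4$.
\end{proof}

Every $A_\infty$ weight belongs to some class $A_\sigma$ (see \cite{CF}). Consequently there are $C_w$ and $\sigma$, depending only on $n$ and $[w]_{A_\infty}$, such that
\begin{equation}\label{Ap}
w(B)\le C_w\,(|B|/|E|)^\sigma\,w(E)
\end{equation}
for all balls $B$ and all sets $E\subset B$ of positive measure.

\begin{theorem}\label{goodlambda}
Let $w\in A_\infty$ and $\epsilon>0$, and let $\Lambda$ be as in Proposition \ref{ball}. There is $\delta=\delta(n,p,\alpha,\beta,\epsilon,[w]_{A_\infty})\in(0,1)$ such that, if $[\A]_1^{R_0}\le\delta$ and $\Om$ is $(\delta,R_0)$-Reifenberg flat, then
\[
w(\{f>\Lambda\lambda,\ \Mf(\mu)\le\gamma\lambda\})\le\epsilon\,w(\{f>\lambda/2\})\qquad\text{for all }\lambda>0.
\]
Here $\gamma>0$ depends only on $n,p,\alpha,\beta,\delta$ and $\diam(\Om)/R_0$.
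\end{theorem}

\begin{proof}
Let $\delta$ be given by Proposition \ref{ball} for a number $\epsilon_1>0$ to be chosen, and put $d=\diam(\Om)$. Let $E\subset\Om$ be the set of Lebesgue points $x$ of $f$ at which $f(x)>\Lambda\lambda$ and $\Mf(\mu)(x)\le\gamma\lambda$.

For $x\in E$, the average $\fint_{B_r(x)}f\,dy$ is continuous in $r$, exceeds $\lambda$ for small $r$, and tends to zero as $r\to\infty$. Let $r_x$ be the largest radius at which it equals $\lambda$. Since $\Om\subset B_d(x)$, Corollary \ref{global} gives
\[
\lambda|B_{r_x}|\le Cd\,|\mu|(\Om)\le Cd^n\,\Mf(\mu)(x)\le Cd^n\gamma\lambda.
\]
Take $\gamma=\min\{\delta,\,c\,(R_0/d)^n\}$ with $c=c(n,p,\alpha,\beta)$ small. Then $r_x\le R_0/210$, and \eqref{exit} holds with $r=r_x$.

By Vitali's lemma there are countably many disjoint balls $B^i$ among the $B_{r_x}(x)$ whose dilates $5B^i$ cover $E$. Proposition \ref{ball}, the $A_\infty$ condition and \eqref{Ap} give
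\[
w(E\cap5B^i)\le A\epsilon_1^\nu\,w(5B^i)\le A\epsilon_1^\nu\,C_w(5^n/c_0)^\sigma\,w(\{f>\lambda/2\}\cap B^i).
\]
Choose $\epsilon_1$ so that the constant on the right equals $\epsilon$, and sum over $i$.
\end{proof}

\section{The global Muckenhoupt-Wheeden type bound}

\subsection*{Proof of Theorem \ref{main}}
Let $\delta$ and $\gamma$ be given by Theorem \ref{goodlambda} for a number $\epsilon$ to be chosen. Put
\[
G=\Mf(\mu)^{\frac1{p-1}},\qquad\Lambda_1=(2\Lambda)^{\frac1{p-1}}>1,\qquad\gamma_1=(2\gamma)^{\frac1{p-1}}.
\]
With $\lambda=2\tau^{p-1}$, that theorem yields, for all $\tau>0$,
\[
w(\{|\nabla u|>\Lambda_1\tau\})\le\epsilon\,w(\{|\nabla u|>\tau\})+w(\{x\in\Om:G(x)>\gamma_1\tau\}).
\]
In the notation of \eqref{lorentz}, it follows that
\[
\Phi_{\nabla u}(\Lambda_1\tau)\le2^{1/q}\Lambda_1\Big(\epsilon^{1/q}\,\Phi_{\nabla u}(\tau)+\gamma_1^{-1}\,\Phi_G(\gamma_1\tau)\Big).
\]
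For $T>0$ let $X_T$ be the quasinorm of $\Phi_{\nabla u}$ in $L^t((0,T),d\tau/\tau)$. It is finite, because $\Phi_{\nabla u}(\tau)\le\tau\,w(\Om)^{1/q}$. Taking this quasinorm on both sides and using the dilation invariance of $d\tau/\tau$, we get
\[
X_T\le X_{\Lambda_1T}\le C_2\Big(\epsilon^{1/q}X_T+\gamma_1^{-1}\|G\|_{L^{q,t}_w(\Om)}\Big),
\]
with $C_2=C_2(n,p,\alpha,\beta,q,t)$. Now fix $\epsilon=(2C_2)^{-q}$. Then $\delta$ depends only on $n,p,\alpha,\beta,q,t$ and $[w]_{A_\infty}$, while $\gamma_1$ depends in addition on $\diam(\Om)/R_0$. Absorbing the term $X_T/2$ and letting $T\to\infty$ completes the proof. \qed

\end{document}
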